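\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\cE{\mathcal{E}}
\def\bfi{\mathbf{i}}
\def\bfu{\mathbf{u}}
\def\bfv{\mathbf{v}}
\def\PM{\mathbf{PM}}

\begin{document}

\title[Perfect matchings and packings in dense hypergraphs]{A short proof of the Han--Treglown theorems on perfect matchings and packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Treglown proved a structural theorem which characterises, by a lattice condition, when a dense hypergraph has a perfect $F$-packing. From it they obtained polynomial-time algorithms for three matching and packing problems.

We give a short proof of the structural theorem, based on one greedy construction and one application of Dickson's lemma. The argument does not require the coset group to be finite or the parts of the vertex partition to be large. As a result, the three algorithms become special cases of a single one, with running time $O(n^{|V(F)|+1})$. For perfect matchings it works for all minimum $\ell$-degrees above the fractional threshold, a range first reached by Gan and Han.
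\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-graph} $H$ is a family of $k$-element subsets, called edges, of a vertex set $V(H)$. A \emph{matching} is a set of pairwise disjoint edges. More generally, for a fixed $k$-graph $F$, an \emph{$F$-packing} is a set of vertex-disjoint copies of $F$. Either is \emph{perfect} if it covers $V(H)$. It is NP-complete to decide whether a $k$-graph has a perfect matching when $k\ge3$~\cite{Karp}. The same holds for perfect $F$-packings in graphs once some component of $F$ has at least three vertices~\cite{HeKi}.

Han and Treglown~\cite{HT} showed that suitable minimum degree conditions make these problems tractable. Their central result is a Structural Theorem (\cite[Theorem~3.1]{HT}, Theorem~\ref{thm:struct} below), which reduces the existence of a perfect packing to a lattice condition on a packing of bounded size. In this paper we give a short proof of that theorem and of its three applications, without using any lemma from~\cite{HT}. We describe the applications first.

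\subsection{Perfect matchings in hypergraphs}
For $1\le\ell<k$, let $\delta_\ell(H)$ be the largest $j$ such that every set of $\ell$ vertices lies in at least $j$ edges of $H$. Let $\PM(k,\ell,\delta)$ be the perfect matching problem restricted to $n$-vertex $k$-graphs with $\delta_\ell(H)\ge\delta\binom{n-\ell}{k-\ell}$. For $k\ge 3$, Szyma\'nska~\cite{Szy} showed it to be NP-complete when $\delta<1-(1-1/k)^{k-\ell}$. Keevash, Knox and Mycroft~\cite{KKM} conjectured that it is in P above this value, and proved the case $\ell=k-1$.

A \emph{fractional matching} gives non-negative weights to the edges so that the total weight at each vertex is at most $1$. Its \emph{size} is the sum of all the weights, and it is \emph{perfect} if its size is $n/k$. Let $c^*_{k,\ell}$ be the infimum of those $\delta$ for which $\delta_\ell(H)\ge\delta\binom{n-\ell}{k-\ell}$ forces a perfect fractional matching when $n$ is large. Han and Treglown~\cite[Theorem~1.3]{HT} solved $\PM(k,\ell,\delta)$ in time $O(n^{k^2})$ for $\delta>\max\{1/3,c^*_{k,\ell}\}$. Gan and Han~\cite{GH} later removed the term $1/3$ by a longer argument, with a larger exponent. The following statement contains both decision results.

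\begin{theorem}\label{thm:pm}
Let $1\le\ell<k$ and $\delta\in(c^*_{k,\ell},1]$. Then $\PM(k,\ell,\delta)$ can be solved in time $O(n^{k+1})$.
\end{theorem}

The recent proof of Feige's inequality shows that $c^*_{k,\ell}=1-(1-1/k)^{k-\ell}$; see~\cite{MS} for an account. So this is the whole range of the conjecture, although we shall not use that fact.

\subsection{Perfect packings in graphs and hypergraphs}
Let $F$ have $m$ vertices and at least one edge. If $F$ is a graph with chromatic number $r$, put $\chi_{cr}(F):=(r-1)m/(m-a)$, where $a$ is the least size of a colour class in a proper $r$-colouring. A $k$-graph $F$ is \emph{$k$-partite} if its vertices can be split into $k$ classes, each of which meets every edge once. In that case put $\sigma(F):=a/m$, where $a$ is the least size of a class in such a splitting. The next result is \cite[Theorems~1.11 and~1.13]{HT}, where the exponents are at least $m(2m-1)^m$.

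\begin{theorem}\label{thm:pack}
Let $F$ be an $m$-vertex $k$-graph with at least one edge, and suppose that
\begin{itemize}
\item[(a)] $k=2$ and $\delta>1-1/\chi_{cr}(F)$; or
\item[(b)] $k\ge3$, $F$ is $k$-partite and $\delta>\sigma(F)$.
\end{itemize}
Then one can decide in time $O(n^{m+1})$ whether an $n$-vertex $k$-graph $H$ with $\delta_{k-1}(H)\ge\delta n$ has a perfect $F$-packing.
\end{theorem}

\subsection{A general tool and its relation to earlier proofs}
Call an $n$-vertex $m$-graph $G$ \emph{$D$-resilient} if, for every set $X$ of at most $\sqrt n$ vertices, $G-X$ has a matching covering all but at most $D$ of its vertices. Theorems~\ref{thm:pm} and~\ref{thm:pack} both follow from the next result, which appears to be new.

\begin{theorem}\label{thm:alg}
Fix $m\ge2$, $D\in\mathbb N$ and $\delta>0$. Given a $D$-resilient $m$-graph $G$ on $n$ vertices with $\delta_1(G)\ge\delta n^{m-1}$, one can decide in time $O(n^{m+1})$ whether $G$ has a perfect matching.
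\end{theorem}

Our proofs differ from those of~\cite{HT,GH} in three ways.
\begin{itemize}
\item The proof in~\cite{HT} counts absorbers and selects a random family of them. We instead build greedily one small set, a \emph{socket}, which can be matched together with \emph{any} one vertex of a given part.
\item To finish the packing, \cite{HT} first corrects a residue in a finite coset group and then bounds the coefficients of a lattice vector. One application of Dickson's lemma does both, and needs no finiteness. This removes the bounds on the coset group, which were proved separately for each application in~\cite{HT} and again in~\cite{GH}.
\item Sockets exist for parts of any size. So we need neither the iterated reachability partition of \cite[Lemma~6.3]{HT}, nor the case analysis of \cite[Section~8]{HT}, nor the separate treatment of large parts, small parts and an exceptional set in~\cite{GH}.
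\end{itemize}

Several ingredients come from earlier work. Absorption goes back to R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, reachability to Lo and Markstr\"om~\cite{LM}, solubility to~\cite{KKM} and lattice-based absorption to Han~\cite{Han}. From~\cite{Han,HT} we keep the shape of the absorbers and the use of spare edges for negative coefficients. Our proof of the easy direction of Theorem~\ref{thm:struct} is that of~\cite{HT}. Gadgets accepting any one vertex from a set of bounded size appear in~\cite{HMT}, following Montgomery~\cite{Mont}. The idea of classifying vertices by the index vectors in their links is taken from~\cite{GH}, where it is applied to exceptional vertices. The running time relies on Monien's representative families~\cite{Monien}.

Section~\ref{sec:struct} states the Structural Theorem, and Sections~\ref{sec:abs} and~\ref{sec:proof} contain its complete proof. Theorems~\ref{thm:alg}, \ref{thm:pm} and~\ref{thm:pack} are proved in Sections~\ref{sec:alg}, \ref{sec:pm} and~\ref{sec:pack} respectively.

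\section{The structural theorem}\label{sec:struct}

Throughout, $n$ is sufficiently large in terms of the fixed parameters, and implicit constants depend on those parameters only.

\subsection{Almost perfect packings}
Let $F$ be a $k$-graph on $m$ vertices. We assume $m\ge2$, as the case $m=1$ is trivial. For a $k$-graph $H$, let $H_F$ be the $m$-graph on $V(H)$ whose edges are the vertex sets of the copies of $F$. Thus $F$-packings in $H$ correspond to matchings in $H_F$. Let $\delta(F,\ell,D)$ be the infimum of those $\delta$ such that, for large $n$, every $n$-vertex $k$-graph $H$ with $\delta_\ell(H)\ge\delta\binom{n-\ell}{k-\ell}$ has an $F$-packing missing at most $D$ vertices.

\subsection{Lattices and solubility}
Fix a partition $\cP=\{V_1,\dots,V_d\}$ of $V=V(H)$. The \emph{index vector}, or \emph{type}, of $S\subseteq V$ is $\bfi(S):=(|S\cap V_1|,\dots,|S\cap V_d|)$. Let $\cT$ be the set of non-negative integer vectors of length $d$ with coordinate sum $m$. For $I\subseteq\cT$, write $\langle I\rangle$ for the subgroup of $\mathbb Z^d$ generated by $I$.

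Given $\mu>0$, let $I^\mu$ be the set of types shared by at least $\mu n^m$ copies of $F$ in $H$, and put $L^\mu:=\langle I^\mu\rangle$. The \emph{coset group} is $Q:=\langle\cT\rangle/L^\mu$. The pair $(\cP,L^\mu)$ is \emph{$q$-soluble} if some $F$-packing $M$ with at most $q$ members satisfies $\bfi(V\setminus V(M))\in L^\mu$.

\subsection{Closed sets and good partitions}
Let $G$ be an $m$-graph on an $n$-set $V$. A set is \emph{matchable} if it is the vertex set of a matching in $G$. A vertex $y$ \emph{fits} a set $A$ if $y\notin A$ and $A\cup\{y\}$ is matchable. A set $U\subseteq V$ is \emph{$(\beta,t)$-closed} if, for any two of its vertices, there are at least $\beta n^{tm-1}$ sets of size $tm-1$ which they both fit. A partition of $V(H)$ is \emph{$(F,\beta,t,c)$-good} if each part has at least $cn$ vertices and is $(\beta,t)$-closed in $H_F$.

\subsection{Statement of the structural theorem}
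In~\cite{HT} the constants $\beta$ and $\mu$ are taken to be small. We need no such restriction.

\begin{theorem}[Han and Treglown~\cite{HT}]\label{thm:struct}
Fix $1\le\ell<k$, an $m$-vertex $k$-graph $F$, integers $D,q,t\in\mathbb N$ and reals $\beta,\mu,\gamma,c>0$. Let $n$ be a sufficiently large multiple of $m$, and let $H$ be an $n$-vertex $k$-graph with a vertex partition $\cP$ such that
\begin{itemize}
\item[(i)] $\delta_\ell(H)\ge(\delta(F,\ell,D)+\gamma)\binom{n-\ell}{k-\ell}$;
\item[(ii)] $\cP$ is $(F,\beta,t,c)$-good;
\item[(iii)] $|Q|\le q$.
\end{itemize}
Then $H$ has a perfect $F$-packing if and only if $(\cP,L^\mu)$ is $q$-soluble.
\end{theorem}

\section{Absorbing lemma}\label{sec:abs}

Let $G$ be an $m$-graph on an $n$-set $V$. A \emph{socket} for $U\subseteq V$ is a set $A\subseteq V$ such that every vertex of $U\setminus A$ fits $A$.

\begin{lemma}\label{lem:socket}
Fix $m,t,\beta,c$. If $U$ is $(\beta,t)$-closed, $|U|\ge cn$ and $|X|\le2\sqrt n$, then $U$ has a socket of size $O(\log n)$ disjoint from $X$.
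\end{lemma}

\begin{proof}
Put $r:=tm-1$. A set $Z$ of at most $3\sqrt n$ vertices meets at most $\beta n^r/2$ of the $r$-sets, and there are at most $n^r$ $r$-sets in all. Averaging therefore gives the following.
\begin{itemize}
\item[($*$)] For any such $Z$, any $z\in U$ and any non-empty $B\subseteq U\setminus\{z\}$, there is an $r$-set $T$ disjoint from $Z$ which is fitted by $z$ and by at least $\beta|B|/2$ vertices of $B$.
\end{itemize}
Taking $Z=X$, any $z\in U$ and $B=U\setminus\{z\}$, we obtain an initial set $A$, disjoint from $X$, which at least $\beta cn/3$ vertices of $U$ fit.

Now let $B$ be the set of vertices of $U\setminus A$ that do not fit $A$. While $B\neq\emptyset$, choose $z\in U\setminus X$ that fits $A$, take $T$ from ($*$) with $Z=X\cup A$, and replace $A$ by $A':=A\cup\{z\}\cup T$. If $y\notin A'$ fits $A$ or $T$, then it fits $A'$, because
\[
A'\cup\{y\}=(A\cup\{y\})\cup(T\cup\{z\})=(A\cup\{z\})\cup(T\cup\{y\}).
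\]
So each step multiplies $|B|$ by at most $1-\beta/2$, and after $O(\log n)$ steps $A$ is a socket. Throughout, $|A|=O(\log n)$ and at least $\beta cn/3-|A|>|X|$ vertices of $U$ fit $A$, so $z$ can always be chosen.
\end{proof}

Call a partition of $V$ \emph{socketed} if, for every set $X$ of at most $\sqrt n$ vertices, every part has a socket of size at most $\log^3n$ disjoint from $X$.

\section{Proof of Theorem~\ref{thm:struct}}\label{sec:proof}

\subsection{A criterion for perfect matchings}\label{sec:crit}
Fix $m$, $D$ and the number $d$ of parts. For a non-negative vector $\bfu\in\mathbb Z^d$ with coordinate sum at most $D$, consider the equation
\begin{equation}\label{eq:main}
\bfu+\sum_{\bfv\in\cT}x_\bfv\bfv=\sum_{\bfv\in\cT}y_\bfv\bfv
\end{equation}
in non-negative integers $x_\bfv,y_\bfv$. Dickson's lemma~\cite{Dickson} states that any set of non-negative integer vectors of a fixed length has only finitely many coordinatewise minimal elements. As there are finitely many $\bfu$, there is a positive integer $K=K(m,d,D)$ such that every minimal solution of~\eqref{eq:main} has coordinate sum at most $K$.

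A type is \emph{frequent} in a matching $M$ if at least $3K$ edges of $M$ have that type. We call $M$ a \emph{certificate} if $\bfi(V\setminus V(M))\in\langle I\rangle$, where $I$ is the set of its frequent types. Deleting all but $3K$ edges of each frequent type turns a certificate into a certificate with at most $3K$ edges of every type. We call such a certificate \emph{reduced}.

\begin{lemma}\label{lem:crit}
Let $G$ be a $D$-resilient $m$-graph on $n$ vertices with a socketed partition into $d$ parts. Then $G$ has a perfect matching if and only if it has a certificate.
\end{lemma}

\begin{proof}
A perfect matching is itself a certificate. Conversely, let $M$ be a reduced certificate with set $I$ of frequent types, and let $M_0$ consist of the edges of $M$ whose types are not in $I$. Then $\bfi(V\setminus V(M_0))\in\langle I\rangle$. Of the $3K$ edges of each type in $I$, call $2K$ \emph{special} and $K$ \emph{spare}.

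For each vertex $z$ of each special edge, choose a socket $A_z$ for the part containing $z$, disjoint from $V(M)$ and from the earlier sockets. This is possible since only $O(\log^3n)$ vertices are involved. For a special edge $e$, put $W_e:=e\cup\bigcup_{z\in e}A_z$. This set is matchable, as each $z$ fits $A_z$. Moreover, if $S$ is disjoint from $W_e$ and has the same type as $e$, then $W_e\cup S$ is matchable: use $e$ as an edge, and put one vertex of $S$ into each socket.

Apply resilience with $X:=V(M)\cup\bigcup_zA_z$, and add to the resulting matching the spare edges and a perfect matching of each $W_e$. We obtain a matching $N$ which covers $V\setminus V(M_0)$ apart from a set $U$ of at most $D$ vertices. Thus
\[
\bfi(U)+\sum_{f\in N}\bfi(f)\in\langle I\rangle .
\]
Write the left side as an integer combination of $I$, and move the terms with negative coefficients to the left. This gives a solution $(x,y)$ of~\eqref{eq:main} with $\bfu=\bfi(U)$ in which, for each $\bfv\notin I$, we have $y_\bfv=0$ and $x_\bfv$ is the number of edges of type $\bfv$ in $N$. Take a minimal solution $(x',y')\le(x,y)$.

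There is a submatching $N'\subseteq N$ with exactly $x'_\bfv$ edges of each type $\bfv$. Indeed, for $\bfv\notin I$ we have $x'_\bfv\le x_\bfv$, while for $\bfv\in I$ we have $x'_\bfv\le K$ and can use spare edges. By~\eqref{eq:main}, $U\cup V(N')$ splits into $y'_\bfv$ sets of each type $\bfv$. These are at most $K$ sets, all with types in $I$.

The at most $K$ edges of $N'$ meet at most $K$ of the sets $W_e$. So we can assign to each set $S$ of the splitting its own special edge $e$, of the same type as $S$, such that $W_e$ is disjoint from $V(N')$. In $M_0\cup(N\setminus N')$, replace the perfect matching of each such $W_e$ by one of $W_e\cup S$. The result is a perfect matching of $G$.
\end{proof}

\subsection{Deduction of Theorem~\ref{thm:struct}}
Suppose that $H$ has a perfect $F$-packing. Let $M$ be a smallest subpacking of it with $\bfi(V\setminus V(M))\in L^\mu$. If $|M|\ge q$, order its members. By~(iii), two of the $|M|+1$ partial sums of their types agree modulo $L^\mu$. Deleting the members between them contradicts the choice of $M$. Hence $(\cP,L^\mu)$ is $q$-soluble.

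Conversely, let $M$ witness $q$-solubility. Deleting at most $\sqrt n$ vertices changes $\ell$-degrees by $o(n^{k-\ell})$, so $H_F$ is $D$-resilient by~(i). By~(ii) and Lemma~\ref{lem:socket}, $\cP$ is socketed and has at most $1/c$ parts. A bounded set of vertices meets only $O(n^{m-1})$ copies of $F$, so we can greedily extend $M$ by $3K$ copies of each type in $I^\mu$. The result is a certificate in $H_F$, and Lemma~\ref{lem:crit} gives a perfect $F$-packing. \qed

\section{Proof of Theorem~\ref{thm:alg}}\label{sec:alg}

\subsection{Finding a partition}
The \emph{link} $N(v)$ of a vertex $v$ is the family of $(m-1)$-sets that form an edge with $v$.

\begin{lemma}\label{lem:part}
Fix $m\ge 2$ and $\delta>0$. Given an $n$-vertex $m$-graph $G$ with $\delta_1(G)\ge\delta n^{m-1}$, one can find a socketed partition with $O(1)$ parts in time $O(n^{m+1})$.
\end{lemma}

\begin{proof}
Put $a:=\lceil2/\delta\rceil$ and $c:=3^{-a}\delta/2$. Define a graph $R$ on $V$ by joining $u$ and $v$ when $|N(u)\cap N(v)|\ge n^{m-1}/a^2$. Then $R$ has no independent set of size $a$, since the union of the corresponding links would have at least $(2-1/2)n^{m-1}$ members.

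We first show that any set $W$ of at least $\delta n/2$ vertices contains a $(\beta,2)$-closed set of size at least $cn$, where $\beta=\beta(m,\delta)>0$. While some $z\in W$ has at least $|W|/3$ non-neighbours in $W\setminus\{z\}$, replace $W$ by the set of these non-neighbours. The successive vertices $z$ are independent in $R$, so we stop after fewer than $a$ steps, at a set $U$ with $|U|\ge cn$. Any two vertices $u,v\in U$ have at least $|U|/3-2$ common neighbours $w$. For each $w$ there are $\Omega(n^{2m-2})$ choices of disjoint sets $S\in N(u)\cap N(w)$ and $S'\in N(v)\cap N(w)$ avoiding $u$ and $v$. Both $u$ and $v$ fit $S\cup\{w\}\cup S'$, and each such union arises $O(1)$ times. So $U$ is closed, as claimed.

Removing such sets one at a time, we obtain disjoint $(\beta,2)$-closed sets $U_1,\dots,U_p$, each of size at least $cn$, which cover all but at most $\delta n/2$ vertices. For every $v\in V$, at least $\delta n^{m-1}/2$ members of $N(v)$ lie inside $\bigcup_iU_i$. They have at most $p^{m-1}\le c^{1-m}$ different index vectors with respect to $U_1,\dots,U_p$. Let $\tau(v)$ be a most common one; it occurs at least $\beta'n^{m-1}$ times, where $\beta':=\delta c^{m-1}/2$. Partition $V$ according to the value of $\tau$. This gives at most $c^{1-m}$ parts. Computing $R$ takes time $O(n^{m+1})$, and the other steps take time $O(n^m)$.

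Let $Y$ be the part with value $\tau=(\tau_1,\dots,\tau_p)$, and let $|X|\le\sqrt n$. Average as in ($*$): for any non-empty $B\subseteq Y$, some $(m-1)$-set with index vector $\tau$ avoids any $2\sqrt n$ prescribed vertices and lies in the links of at least $\beta'|B|/2$ vertices of $B$. So we can greedily choose disjoint $(m-1)$-sets $T_1,\dots,T_s$ with index vector $\tau$ and avoiding $X$, where $s=O(\log n)$, such that every vertex of $Y$ has one of them in its link.

By Lemma~\ref{lem:socket}, choose $(s-1)\tau_i$ sockets for each $U_i$, disjoint from one another, from $X$ and from the sets $T_j$. Let $A$ be the union of these sockets and the sets $T_j$, so $|A|=O(\log^2n)$. Any $y\in Y\setminus A$ forms an edge with some $T_j$, and the vertices of the other $s-1$ sets fill the sockets exactly. Hence $A$ is a socket for $Y$.
\end{proof}

\subsection{The algorithm}
Trying all matchings of bounded size already finds a reduced certificate, if there is one, in polynomial time. The following standard lemma reduces the exponent.

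\begin{lemma}[Monien~\cite{Monien}]\label{lem:rep}
Fix $m$ and $s$. Given a family $\cE$ of $m$-sets, one can find in linear time a subfamily $\cE'$ of size at most $1+m+\dots+m^s$ with the following property. Every set of size at most $s$ that is disjoint from some member of $\cE$ is disjoint from some member of $\cE'$.
\end{lemma}

\begin{proof}
We may assume that $\cE$ has a member $e$. If $s=0$, take $\cE':=\{e\}$. Otherwise, for each $x\in e$, apply induction with parameter $s-1$ to the members of $\cE$ avoiding $x$, obtaining $\cE'_x$. Put $\cE':=\{e\}\cup\bigcup_{x\in e}\cE'_x$. Let $S$ be a set as in the statement. Either $S$ misses $e$, or it contains some $x\in e$. In the second case $S\setminus\{x\}$ misses a member of $\cE'_x$, and hence so does $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Inputs of bounded order are handled by brute force. Otherwise compute the partition of Lemma~\ref{lem:part}, and take $K$ as in Section~\ref{sec:crit}. A reduced certificate covers at most $s:=3Km|\cT|$ vertices. Apply Lemma~\ref{lem:rep} to the edges of each type, retaining $O(1)$ edges in all.

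The edges of a reduced certificate can be replaced, one at a time, by retained edges of the same types, while keeping them disjoint. Whether a matching is a certificate depends only on how many edges of each type it has. So, by Lemma~\ref{lem:crit}, $G$ has a perfect matching if and only if some matching of retained edges is a certificate. There are $O(1)$ matchings to test. Each test asks whether a linear system of bounded dimensions, with entries at most $n$, has an integer solution, and takes time polynomial in $\log n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:pm}}\label{sec:pm}

Call an $n$-vertex $k$-graph \emph{$\delta$-dense} if its minimum $\ell$-degree is at least $\delta\binom{n-\ell}{k-\ell}$.

\begin{lemma}\label{lem:near}
For every $\delta>c^*_{k,\ell}$ there is a $D$ such that every $\delta$-dense $k$-graph has a matching covering all but at most $D$ vertices.
\end{lemma}

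\begin{proof}[Proof of Theorem~\ref{thm:pm}]
Let $H$ be $\delta$-dense. By averaging, $\delta_1(H)\ge\delta\binom{n-1}{k-1}$. By Lemma~\ref{lem:near}, applied with $(\delta+c^*_{k,\ell})/2$, $H$ is $D$-resilient for some constant $D$. Now apply Theorem~\ref{thm:alg}.
\end{proof}

Lemma~\ref{lem:near} is known: Chang, Ge, Han and Wang~\cite{CGHW} proved it with $D=2k-\ell-1$ for large $n$. The case $\delta>\max\{1/3,c^*_{k,\ell}\}$ is quoted from the literature in \cite[Theorem~7.2]{HT}. So that no absorption argument is hidden in a citation, we derive the lemma from the fractional form of the Frankl--R\"odl--Pippenger theorem. The first step below follows~\cite{AFHRRS}, and the second is the vortex technique (see~\cite{BGKLMO}).

\begin{theorem}[Kahn~\cite{Kahn}]\label{thm:kahn}
For all $k$ and $\varepsilon>0$ there is an $\alpha>0$ with the following property. Suppose a $k$-graph has a fractional matching of size $w$ in which the edges containing any given pair of vertices have total weight at most $\alpha$. Then it has a matching of size at least $(1-\varepsilon)w$.
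\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:near}]
Fix $\gamma>0$ with $\delta-3\gamma>c^*_{k,\ell}$. Choose $\eta>0$ small in terms of $\gamma$ and $k$, and then $b\in\mathbb N$ sufficiently large.

For an $\ell$-set $S$ and a set $B$, let $\rho(S,B)$ be the proportion of the $(k-\ell)$-subsets of $B\setminus S$ that form an edge with $S$. Suppose that the $k$-graph is $x$-dense and that $B\setminus S$ is a uniformly random $j$-subset of $V\setminus S$, with $j\ge k$. Then $\rho(S,B)$ has mean at least $x$, and exchanging one vertex changes it by at most $k/j$. By Azuma's inequality,
\begin{equation}\label{eq:azuma}
\mathbb P\big(\rho(S,B)<x-\gamma\big)\le\exp\big(-\gamma^2j/(2k^2)\big).
\end{equation}
In the union bounds below we order $V$ at random, specify $S$ and $B$ by their positions, and condition on $S$.

\emph{Step 1: every $(\delta-2\gamma)$-dense $k$-graph on $n\ge b$ vertices has a matching missing at most $\eta n$ vertices.}
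Let $s$ be large in terms of $\eta$, but small compared with $b$. By~\eqref{eq:azuma} and a union bound, a proportion at least $1-\eta/2$ of the $s$-sets induce $(\delta-3\gamma)$-dense $k$-graphs. Each of these has a perfect fractional matching. Add them up and divide by $\binom{n-1}{s-1}$. The result is a fractional matching of size at least $(1-\eta/2)n/k$, with weight at most $(s-1)/(n-1)$ on each pair. Now apply Theorem~\ref{thm:kahn} with $\varepsilon=\eta/2$.

\emph{Step 2: we may take $D=3b$.}
Let $H$ be $\delta$-dense with $n\ge3b$ vertices, and take $t$ maximal with $(2^{t+1}-1)b\le n$. Split $V$ at random into $B_0,\dots,B_t$ with $|B_i|=2^ib$ for $i<t$, and put $B_{t+1}:=\emptyset$. Then $|B_t|\ge2^tb$ and $|B_{i+1}|\le6|B_i|$ for all $i$. Since
\[
\sum_{i=0}^t(7|B_i|)^\ell\exp\big(-\gamma^2(|B_i|-\ell)/(2k^2)\big)<1,
\]
by~\eqref{eq:azuma} we can fix the splitting so that $\rho(S,B_i)\ge\delta-\gamma$ for all $i\le t$ and all $\ell$-sets $S\subseteq B_i\cup B_{i+1}$. Thus $H[B_i]$ is $(\delta-\gamma)$-dense. By averaging, each vertex of $B_{i+1}$ forms an edge with a proportion at least $\delta-\gamma$ of the $(k-1)$-subsets of $B_i$.

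We cover $B_t,\dots,B_1$ in turn. Suppose the current matching covers $B_{i+1},\dots,B_t$, at most $6k\eta|B_i|$ vertices of $B_i$, and nothing else. The uncovered part of $B_i$ is $(\delta-2\gamma)$-dense, so by Step~1 we can match all but at most $\eta|B_i|\le6\eta|B_{i-1}|$ of its vertices. Cover these greedily by edges with $k-1$ vertices in $B_{i-1}$. This is possible because the at most $6k\eta|B_{i-1}|$ vertices used meet a proportion at most $6k^2\eta<\delta-\gamma$ of the $(k-1)$-subsets of $B_{i-1}$. At the end, only vertices of $B_0$ are uncovered.
\end{proof}

\section{The perfect packing results}\label{sec:pack}

We use the same results on almost perfect packings as~\cite{HT}. For $n$ large, they read as follows.
\begin{itemize}
\item (Shokoufandeh and Zhao~\cite{ShZh}.) If $F$ is an $m$-vertex graph, then every $n$-vertex graph with minimum degree at least $(1-1/\chi_{cr}(F))n$ has an $F$-packing missing at most $5m^2$ vertices.
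\item (Mycroft~\cite[Theorem~1.5]{Mycroft}.) If $F$ is a $k$-partite $k$-graph and $\alpha>0$ is fixed, then every $n$-vertex $k$-graph $H$ with $\delta_{k-1}(H)\ge(\sigma(F)+\alpha)n$ has an $F$-packing missing at most $D(F)$ vertices.
\end{itemize}
We also use supersaturation~\cite{Erdos}: for fixed $a_1,\dots,a_r\ge1$, every subset of $V^r$ of size $\Omega(n^r)$ contains $\Omega(n^{a_1+\dots+a_r})$ products $W_1\times\dots\times W_r$ of disjoint sets with $|W_i|=a_i$.

\begin{proof}[Proof of Theorem~\ref{thm:pack}]
We can construct $H_F$ in time $O(n^m)$, and by the two results above it is $D$-resilient for some constant $D$. By Theorem~\ref{thm:alg}, it remains to show that each vertex $v$ lies in $\Omega(n^{m-1})$ edges of $H_F$.

In case~(a), let $r$ be the chromatic number of $F$, and call an $r$-set \emph{full} if it is a clique of $H$. In case~(b), let $r:=k$, and call an $r$-set full if it is an edge of $H$. Let $a_1,\dots,a_r$ be the class sizes in an $r$-partition of $F$.

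Consider the tuples $(x_1,\dots,x_r)$ of vertices other than $v$ for which $\{x_1,\dots,x_{r-1},v\}$ and $\{x_1,\dots,x_r\}$ are both full. Choosing the entries in order gives $\Omega(n^r)$ of them. In case~(b) this is immediate from the degree condition. In case~(a) it holds because $\chi_{cr}(F)>r-1$, so that any $r-1$ vertices have $\Omega(n)$ common neighbours.

By supersaturation, these tuples contain $\Omega(n^m)$ products $W_1\times\dots\times W_r$ of disjoint sets with $|W_i|=a_i$. Replacing one vertex of $W_r$ by $v$ turns $\bigcup_iW_i$ into the vertex set of a copy of $F$ containing $v$. Each such set arises $O(n)$ times, which completes the proof.
\end{proof}

\section{Concluding remarks}

Condition~(iii) of Theorem~\ref{thm:struct} was used only in the forward direction, to bound the size of the packing by $q$. Lemma~\ref{lem:crit} is a form of the theorem from which this condition is absent. The price is that our argument gives no explicit value for $K$, which affects the constant factor in the running time but not the exponent.

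Like those of~\cite{HT}, our algorithms solve only the decision problem, whereas the algorithm of Gan and Han~\cite{GH} also constructs a perfect matching. The proofs of Lemmas~\ref{lem:socket} and~\ref{lem:crit} are constructive once the almost perfect matching is given. It would be interesting to know whether the search problem in Theorem~\ref{thm:pm} can also be solved deterministically in time $O(n^{k+1})$.

\end{document}
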